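\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Diestel's normal spanning tree criterion by maximality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diestel's criterion guarantees a normal spanning tree in any connected graph that has no fat $TK^{\aleph_0}$. We give a short, self-contained proof: a normal tree that is maximal subject to one closure condition on its comparable pairs of vertices is already spanning.
\end{abstract}

\maketitle

\section{Overview}

This note takes up the question, pursued by Pitz in \cite{PitzUnified,PitzQuick}, of how simply one can prove that an infinite graph has a normal spanning tree. A spanning tree with a fixed root is \emph{normal} if every edge of the graph joins a vertex to one of its ancestors in the tree.

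Jung \cite{Jung} found such trees in all countable connected graphs, whereas an uncountable clique has none. For graphs of arbitrary size there are two standard sufficient conditions, due to Halin \cite{Halin78} and Diestel \cite{Diestel16}. Write $TK^{\aleph_0}$ for a subdivision of the countably infinite clique. A \emph{fat $TK^{\aleph_0}$} consists of a countably infinite set of \emph{branch vertices} and $\aleph_1$ paths between every two of them, where no inner vertex of any of these paths lies on another.

\begin{theorem}[Halin, 1978]
\label{thm_halin}
If a connected graph contains no $TK^{\aleph_0}$, then it has a normal spanning tree.
\end{theorem}

\begin{theorem}[Diestel, 2016]
\label{thm_diestel}
If a connected graph contains no fat $TK^{\aleph_0}$, then it has a normal spanning tree.
\end{theorem}

Theorem~\ref{thm_diestel}, which implies Theorem~\ref{thm_halin}, was first derived from a forbidden minor characterisation; a corrected version of that derivation is in \cite[\S6]{PitzHalin}. The simplest proofs we know of are the two by Pitz \cite{PitzQuick}. His first is an induction on cardinality. It uses a continuous chain of smaller subgraphs with two connectivity properties, and Jung's theorem that having a normal spanning tree passes to connected subgraphs. His second extends a rayless normal tree $\omega$ times, into all remaining components at once. It then rules out a component left over in the limit by tracing which paths were selected in the nested components around it.

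We prove Theorem~\ref{thm_diestel} by adding Zorn's lemma to Jung's argument for countable graphs. From \cite{PitzQuick} we take the idea of absorbing, for each pair of vertices of countable connectivity, a countable set that witnesses this. Related closure arguments appear in work of Robertson, Seymour and Thomas \cite[(2.2)]{RST} and, along the branches of a partition tree, of Lorenz and Pitz \cite[\S4]{LorenzPitz}.

The new step is to make this absorption a property of the normal tree itself, required for \emph{comparable} pairs only, and to take a maximal tree with that property. Comparable pairs suffice, because the neighbours of a component outside a normal tree are comparable. They are also few: however large the tree, a new vertex has just finitely many ancestors, so the property can be restored by adding countably many vertices. Thus we need no induction on cardinality and no decomposition of the graph, and neither rayless trees nor an analysis of nested components. Unlike Pitz's second proof, ours does not give an algorithm of length $\omega$.

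The proof is in Section~\ref{sec_proof}. It relies only on two elementary facts, both also used in Pitz's second proof, which we prove in Section~\ref{sec_facts}. Section~\ref{sec_local} obtains the local versions of the criterion by the same method.

\section{Normal trees and inseparable vertices}
\label{sec_facts}

Undefined terms are as in \cite{Book}. Throughout, $G$ is a connected graph, and all trees are subgraphs of $G$ with the same, arbitrary, root $r$. For vertices $v,w$ of a tree $T$, write $v \leq w$ if the $r$--$w$ path in $T$ contains $v$. The set of vertices below $w$ is a finite chain, and it does not change when $T$ is extended to a larger tree.

A \emph{$T$-path} is a non-trivial path in $G$ whose ends lie in $T$ and whose inner vertices do not. The tree $T$ is \emph{normal} if every $T$-path has comparable ends. In that case the neighbourhood $N(C)$ of each component $C$ of $G-T$ is a chain. The union of a non-empty nested family of normal trees is a normal tree, since any two of its vertices lie in a common member of the family.

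We say that $T$ has \emph{finite adhesion} if $N(C)$ is finite for every component $C$ of $G-T$. A \emph{finite extension} of $T$ is a normal tree $T' \supseteq T$ such that $T'-T$ is finite. The first fact is the usual step in the proof for countable graphs.

\begin{fact}[Jung \cite{Jung}; see {\cite[\S8.2]{Book}}]
\label{fact_jung}
Let $T$ be a normal tree of finite adhesion. Then all finite extensions of $T$ have finite adhesion, and every finite set of vertices lies in one of them.
\end{fact}

\begin{proof}
If $T'$ is a finite extension, each component $C'$ of $G-T'$ lies in a component $C$ of $G-T$, and $N(C') \subseteq N(C) \cup V(T'-T)$ is finite. By induction, it now suffices to cover a single vertex $x \notin T$.

Let $C$ be the component of $G-T$ containing $x$, let $t$ be the greatest element of $N(C)$, and let $P$ be a $t$--$x$ path with $P-t \subseteq C$. In the tree $T' = T \cup P$, the set $N(C) \cup V(P)$ is a chain. A $T'$-path with an end in $P-t$ has both ends in this chain, and any other $T'$-path is a $T$-path. So $T'$ is normal.
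\end{proof}

Call two distinct vertices $v,w$ \emph{separable} if some countable set contains an inner vertex of every $v$--$w$ path of length at least two, and \emph{inseparable} otherwise.

\begin{fact}[Halin {\cite[(15)]{Halin67}}]
\label{fact_halin}
Every countably infinite set $B$ of pairwise inseparable vertices is the set of branch vertices of a fat $TK^{\aleph_0}$ in $G$.
\end{fact}

\begin{proof}
List the pairs from $B$ in a sequence of length $\omega_1$ in which each occurs uncountably often. Join each pair in turn by a path of length at least two whose inner vertices avoid $B$ and all earlier paths. This is possible because only countably many vertices have to be avoided at each step.
\end{proof}

\section{The proof}
\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_diestel}]
For every separable pair $\{v,w\}$ fix a countable set $S_{vw} \subseteq V(G)$ witnessing this, enumerated in order type at most $\omega$. For inseparable pairs let $S_{vw} = \emptyset$. Call a normal tree $T$ \emph{closed} if
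\[
S_{vw} \subseteq V(T) \quad \text{whenever } v<w \text{ in } T.
\]
The tree $\{r\}$ is closed, and so are nested unions of closed trees. By Zorn's lemma there is a maximal closed tree $T$.

This tree has finite adhesion. Indeed, any two neighbours $v,w$ of a component $C$ of $G-T$ are comparable, so $C$ avoids $S_{vw}$. As there is a $v$--$w$ path through $C$, they are inseparable. Since $G$ has no fat $TK^{\aleph_0}$, Fact~\ref{fact_halin} shows that $N(C)$ is finite.

Suppose that $T$ misses a vertex $x$. By Fact~\ref{fact_jung} we can choose finite extensions $T_0 \subseteq T_1 \subseteq \cdots$ of $T$ such that $T_0$ contains $x$, and $T_{n+1}$ contains the first $n$ elements of $S_{vw}$ (all of them, if there are fewer) for each of the finitely many pairs $v<w$ in $T_n$ with $w \notin T$. The normal tree $\bigcup_n T_n$ then contains $S_{vw}$ for all its pairs $v<w$: by construction if $w \notin T$, and because $T$ is closed if $w \in T$. So it is a closed tree larger than $T$, a contradiction. Hence $T$ is spanning.
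\end{proof}

\section{Local versions of the criterion}
\label{sec_local}

Call a set $U$ of vertices \emph{fat-dispersed} if for every fat $TK^{\aleph_0}$ in $G$ some finite set of vertices meets all paths from $U$ to its branch vertices. This holds in particular if $U$ can be finitely separated from the whole of each fat $TK^{\aleph_0}$. The following statement combines Theorems~3 and~4 of \cite{PitzQuick}; Bowler and Reich \cite{BowlerReich} have a version for connectoids. To prove it, we only need to change the countable sets that a closed tree must contain.

\begin{theorem}[Pitz]
\label{thm_local}
A set $U$ of vertices of a connected graph $G$ lies in some normal tree if and only if $U$ is a countable union of fat-dispersed sets.
\end{theorem}

\begin{proof}
For a vertex $w$ of a normal tree $T$, let $D_w$ be the component of $G - \{v \colon v<w\}$ containing $w$. It does not change when $T$ is extended. We have the standard property that
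\begin{equation}
\label{eq_above}
u \geq w \quad \text{for all vertices } u \text{ of } T \text{ in } D_w. \tag{$*$}
\end{equation}
Indeed, on a $w$--$u$ path in $D_w$, successive vertices of $T$ are comparable. The first one that is not $\geq w$ would therefore be $<w$, which is impossible in $D_w$.

For the forward implication, let $T$ be a normal tree containing $U$. It suffices to show that the set $L_n$ of its vertices of height at most $n$ is fat-dispersed for each $n$. Let $B$ be the set of branch vertices of a fat $TK^{\aleph_0}$. After deleting finitely many vertices from $G$, what remains of $B$ lies in a single component. So $B \cap V(T)$ is a chain by \eqref{eq_above}, and hence $B$ meets some component $C$ of $G-L_n$. Again by \eqref{eq_above}, the set $N(C) \subseteq L_n$ is a chain, so it is finite. Thus $B \subseteq V(C) \cup N(C)$, and $N(C)$ meets all paths from $L_n$ to $B$.

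For the converse, let $U = \bigcup_{k \in \N} U_k$ with every $U_k$ fat-dispersed. Well-order $V(G)$, and choose the sets $S_{vw}$ as in Section~\ref{sec_proof}. For a vertex $w \neq r$ of a normal tree, consider the countable set
\[
R_w = \bigcup_{v<w} (S_{vw} \cap D_w) \;\cup\; \{ \min (U_k \cap D_w) \colon k \in \N,\ U_k \cap D_w \neq \emptyset \}.
\]
By Zorn's lemma, there is a normal tree $T$ that is maximal subject to containing $R_w$ for all its vertices $w \neq r$. Suppose for a contradiction that a component $C$ of $G-T$ meets some $U_k$. Note that $C \subseteq D_w$ for all $w \in N(C)$. Hence $C$ avoids $S_{vw}$ for all $v<w$ in $N(C)$, and as before the vertices in $N(C)$ are pairwise inseparable.

If the chain $N(C)$ is infinite, it is the set of branch vertices of a fat $TK^{\aleph_0}$ by Fact~\ref{fact_halin}. So some finite set $Z$ meets all paths from $U_k$ to $N(C)$. Pick $w \in N(C) \setminus \{r\}$ of greater height than all vertices in $Z \cap V(T)$. Since $C \subseteq D_w$, the set $R_w \subseteq V(T)$ contains a vertex $u \in U_k \cap D_w$. By \eqref{eq_above} we have $u \geq w$, so the $u$--$w$ path in $T$ avoids $Z$, a contradiction.

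Thus $N(C)$ is finite, and $T$ has finite adhesion in the connected graph $H = G[V(T) \cup V(C)]$. Every normal tree $T' \supseteq T$ of $H$ is normal in $G$, because a $T'$-path that leaves $H$ runs through another component of $G-T$ and so is a $T$-path. Moreover, each $w \in T'-T$ lies above all of $N(C)$ by \eqref{eq_above}, whence $R_w \subseteq V(D_w) \subseteq V(C)$. Applying Fact~\ref{fact_jung} in $H$, we may therefore choose finite extensions $T_0 \subseteq T_1 \subseteq \cdots$ of $T$ such that $T_0$ meets $C$ and $T_{n+1}$ contains the first $n$ elements of $R_w$ for every $w \in T_n - T$, where $R_w$ is enumerated when $w$ first appears. Their union contradicts the maximality of $T$.
\end{proof}

\end{document}
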